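\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\TT}{\mathbf T}
\newcommand{\CE}{\mathcal E}
\newcommand{\CI}{\mathcal I}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CV}{\mathcal V}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\rr}{\overline r}
\newcommand{\ee}{\mathfrak e}
\newcommand{\sN}{\mathsf N}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\nc}{\mathrm{nc}}
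\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator*{\Res}{Res}

\title{Gauge origami on broken lines by shrinking a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, for all ranks, of Monavari's formula for the
$K$-theoretic gauge origami partition function on broken lines and of its
factorisation into rank one series. The residue theorem shows that the
partition function equals $A(q)/A(t_1^{r_1}t_2^{r_2}q)$, for a single series
$A$ involving neither the ranks nor the framing parameters. Both statements
are read off from this ratio. No rigidity principle and no limit in the
framing parameters is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Monavari \cite{Mon} defined a one-dimensional counterpart of Nekrasov's gauge
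origami, using Quot schemes on two intersecting lines, and computed its
partition function. His computation first proves, by a global geometric
argument, that the framing parameters drop out, and then sends them to
infinity. In this note we replace both steps by one contour deformation,
which evaluates the sum over fixed points directly.

\subsection{The moduli space}
We work over $\BC$. Fix a pair $\rr=(r_1,r_2)$ of non-negative integers, and
consider the module
\[
\CE_{\rr}=\bigl(\BC[x_1,x_2]/(x_1)\bigr)^{\oplus r_1}\oplus
          \bigl(\BC[x_1,x_2]/(x_2)\bigr)^{\oplus r_2}
\]
as a sheaf on $\mathcal C=Z(x_1x_2)\subset\BA^2$. Its quotients of length $n$
form the scheme $\CM_{\rr,n}=\Quot_{\mathcal C}(\CE_{\rr},n)$. The torus
$\TT=(\BC^*)^2\times(\BC^*)^{r_1+r_2}$ acts on it: the parameters $t_1,t_2$
scale the coordinates, and the \emph{framing parameters} $w=(w_a)$ scale the
summands of $\CE_{\rr}$. A quiver presentation, recalled in
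Section~\ref{sec:quiver}, provides an equivariant virtual structure sheaf
$\CO^{\vir}$.

\subsection{Partition function}
The series to be computed is
\[
\CZ_{\rr}(q)=\sum_{n\ge0}q^n\,\chi(\CM_{\rr,n},\CO^{\vir})
\in\BQ(t_1,t_2,w)[\![q]\!],
\]
where $\chi$ is defined by localisation, see Section~\ref{sec:invariants}.
Put $\CZ^{(1)}=\CZ_{(1,0)}$ and $\CZ^{(2)}=\CZ_{(0,1)}$, and write
$\Exp(q\,g(t_1,t_2))=\exp\sum_{k\ge1}g(t_1^k,t_2^k)\,q^k/k$ for the
plethystic exponential.

\begin{theorem}[Monavari \cite{Mon}; Corollaries \ref{cor:fact} and
\ref{cor:exp}]\label{thm:main}
For every $\rr=(r_1,r_2)$,
\begin{align}
\CZ_{\rr}(q)&=\Exp\left(q\cdot
\frac{(1-t_1t_2)(1-t_1^{r_1}t_2^{r_2})}{(1-t_1)(1-t_2)}\right),
\label{eq:exp}\\
\CZ_{\rr}(q)&=\prod_{\alpha=1}^{r_1}\CZ^{(1)}(q\,t_1^{r_1-\alpha}t_2^{r_2})
\cdot\prod_{\alpha=1}^{r_2}\CZ^{(2)}(q\,t_2^{r_2-\alpha}).
\label{eq:fact}
\end{align}
\end{theorem}

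\subsubsection{Strategy of the proof}
We consider a generating series of contour integrals in which all variables
run over the same circle $|z|=R$, and let $R$ decrease from $\infty$ to $0$.
The circle meets only simple poles, and the residue at each of them adds one
weight to a torus fixed point. The ranks and the framing parameters enter the
integrand through a rational function of one variable, whose values at
$\infty$ and $0$ are $1$ and $t_1^{r_1}t_2^{r_2}$. Comparing the two ends
gives
\begin{equation}\label{eq:intro}
A(q)=\CZ_{\rr}(q)\cdot A(t_1^{r_1}t_2^{r_2}q),
\end{equation}
where the coefficients of $A$ depend on $t_1,t_2$ only
(Theorem~\ref{thm:ratio}). The product \eqref{eq:fact} then telescopes, and
\eqref{eq:exp} follows because the case $\rr=(1,0)$ determines $A$.

The proof in \cite{Mon} uses the properness of the Quot-to-Chow morphism, the
theorem that compact weights give no poles \cite{Arb}, and the asymptotics of
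the vertex terms in a hierarchical limit of the $w_a$. None of these is
used here, and the independence of $w$ is a consequence of \eqref{eq:intro}.
What the two proofs share is the fixed point formula and its rank one case.
We rederive both, so that beyond the construction of $\CO^{\vir}$ our only
inputs are Thomason's localisation theorem and the residue theorem in one
variable.

\subsection{Contour integrals and wall-crossing}
The argument of \cite{Mon} is the only earlier proof of
Theorem~\ref{thm:main} known to us. It follows the method of \cite{FMR}, and
the same pattern was recently applied to crossed instantons in \cite{AKL}.
When one of the ranks vanishes, \eqref{eq:exp} is also a special case of a
wall-crossing formula that Ohkawa--Shiraishi \cite{OS} prove with master
spaces.

The ingredients of our proof have a long history. Integrals of this type go
back to Moore--Nekrasov--Shatashvili \cite{MNS}, and were written down for
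coupled vortex systems by Kimura--Noshita \cite{KN}. Adding a box by taking a
residue is familiar from shuffle algebras, see \cite{Neg}. Felder and
M\"uller-Lennert \cite{FML} prove an integral formula for Nekrasov's
partition function, where the difficulty is to show that unwanted residues
cancel. Our series $A$ occurs in their paper, and was computed in
\cite{BFPRW}. Closest to our argument is the derivation of vortex
wall-crossing formulas by Hwang--Yi--Yoshida \cite{HYY}, see also
\cite[Sec.~2.2]{Yos}: there the iterated residues at the origin split off as
a separate factor, as in \eqref{eq:intro}. We apply this mechanism to broken
lines. Since all the contours move together, there are no iterated poles to
classify, and the factor at the origin need not be evaluated separately.

\section{Moduli space}

This section recalls the setting of \cite{Mon}, with proofs of the facts that
we use.

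\subsection{Quiver model}\label{sec:quiver}
Let $r=r_1+r_2$, $V=\BC^n$ and $W_i=\BC^{r_i}$. Consider the tuples
$(B_1,B_2,I_1,I_2)$, with $B_i\in\End(V)$ and $I_i\in\Hom(W_i,V)$, such that
the images of $I_1,I_2$ generate $V$ under $B_1,B_2$. Their quotient by the
free action of $\GL(V)$ is the non-commutative Quot scheme $\CM^{\nc}$, a
smooth quasi-projective variety. It carries the vector bundle and section
\[
\CV=\End(V)\oplus\Hom(W_1,V)\oplus\Hom(W_2,V),\qquad
s=\bigl([B_1,B_2],\,B_1I_1,\,B_2I_2\bigr).
\]
Over any base, the equation $[B_1,B_2]=0$ says that $V$ is a quotient of
$\BC[x_1,x_2]^{\oplus r}$, with $x_i$ acting as $B_i$. The equations
$B_iI_i=0$ say that this quotient factors through $\CE_{\rr}$. Hence
$\CM_{\rr,n}$ is the zero scheme $\iota\colon Z(s)\hookrightarrow\CM^{\nc}$.
By definition, $\CO^{\vir}$ is the virtual structure sheaf of this
presentation. It is represented by the Koszul complex of $s$, so
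\begin{equation}\label{eq:koszul}
\iota_*\CO^{\vir}=\sum_{k\ge0}(-1)^k\Lambda^k\CV^*.
\end{equation}

\subsection{Torus action}
Number the summands of $\CE_{\rr}$ by $a=1,\dots,r$, and set
\[
(\tau_a,\sigma_a)=
\begin{cases}(t_1,t_2)&\text{if }a\le r_1,\\
(t_2,t_1)&\text{if }a>r_1.\end{cases}
\]
The monomials in the $a$-th summand have weights $w_a\sigma_a^k$, $k\ge0$.
On $\CM^{\nc}$, the torus multiplies $B_i$ by $t_i^{-1}$ and the $a$-th
column of $(I_1,I_2)$ by $w_a^{-1}$. The three summands of $\CV$ are twisted
by $t_1^{-1}t_2^{-1}$, $t_1^{-1}$ and $t_2^{-1}$, which makes $s$
equivariant. We identify representations of $\TT$ with their characters, and
denote duals by a bar.

\begin{prop}\label{prop:fixed}
The fixed points of $\CM_{\rr,n}$ are indexed by the tuples
$\bn\in\BZ_{\ge0}^r$ with $|\bn|=\sum_an_a=n$. At the point $\bn$, the
quotient has character $Q_{\bn}=\sum_a\sum_{0\le k<n_a}w_a\sigma_a^k$, and
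\begin{align*}
T_{\bn}\CM^{\nc}&=(t_1^{-1}+t_2^{-1}-1)Q_{\bn}\overline{Q_{\bn}}
 +\sum_aw_a^{-1}Q_{\bn},\\
\CV|_{\bn}&=t_1^{-1}t_2^{-1}Q_{\bn}\overline{Q_{\bn}}
 +\sum_a\tau_a^{-1}w_a^{-1}Q_{\bn}.
\end{align*}
Neither of these two representations contains the trivial weight.
\end{prop}

\begin{proof}
The monomials of $\CE_{\rr}$ have pairwise distinct weights, so an invariant
submodule is spanned by monomials. If its colength is finite, these are the
monomials of degree at least $n_a$ in the $a$-th summand, for some $\bn$.
The two formulas follow by putting $V=Q_{\bn}$ in the quiver model; the term
$-Q_{\bn}\overline{Q_{\bn}}$ comes from the Lie algebra of $\GL(V)$.

A trivial weight can only arise by pairing a summand $a$ with itself. In the
tangent space, each $a$ with $n_a>0$ contributes it with multiplicity
$(n_a-1)-n_a+1=0$. In $\CV|_{\bn}$, all such pairings have the form
$\tau_a^{-1}\sigma_a^k\ne1$.
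\end{proof}

\section{The partition function}

\subsection{Virtual invariants}\label{sec:invariants}
For an integer combination of monomials $\mu\neq1$, set
$\ee(\sum m_\mu\mu)=\prod(1-\mu^{-1})^{m_\mu}$. This operation turns sums
into products.

Thomason's theorem \cite{Tho} states that the push-forward from the fixed
locus is an isomorphism on the equivariant $K$-theory of coherent sheaves,
after extending scalars to $\BQ(t_1,t_2,w)$. Thus
$\CO^{\vir}=\sum_{|\bn|=n}c_{\bn}[\CO_{\bn}]$ for unique rational functions
$c_{\bn}$, and $\chi(\CM_{\rr,n},\CO^{\vir})$ is defined as their sum. Push
this equality to the smooth variety $\CM^{\nc}$ and restrict it to the point
$\bn$. By \eqref{eq:koszul} we get
$\ee(\CV|_{\bn})=c_{\bn}\,\ee(T_{\bn}\CM^{\nc})$. With
$P=(1-t_1^{-1})(1-t_2^{-1})$, Proposition~\ref{prop:fixed} therefore gives
\begin{equation}\label{eq:loc}
\CZ_{\rr}(q)=\sum_{\bn}c_{\bn}\,q^{|\bn|},\qquad
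c_{\bn}=\ee(-T^{\vir}_{\bn}),\qquad
T^{\vir}_{\bn}=\sum_b(1-\tau_b^{-1})w_b^{-1}Q_{\bn}
-P\,Q_{\bn}\overline{Q_{\bn}}.
\end{equation}

\subsection{Vertex recursion}
Given $\bn$, let $y_a=w_a\sigma_a^{n_a}$ be the first weight of the $a$-th
summand missing from $Q_{\bn}$. Thus $Q_{\bn+\be_a}=Q_{\bn}+y_a$, where
$\be_a$ is the $a$-th unit vector. Put
\[
\zeta(z)=\frac{(1-z)(1-t_1t_2z)}{(1-t_1z)(1-t_2z)},\qquad
\gamma=\frac{1-t_1t_2}{(1-t_1)(1-t_2)},\qquad
\kappa=\prod_a\tau_a=t_1^{r_1}t_2^{r_2},
\]
so that $\zeta(z)=\ee(Pz^{-1})$ and $\gamma=\ee(P-1)$. Define
\begin{equation}\label{eq:f}
f_{\bn}(z)=\prod_{b=1}^r\frac{z-\tau_by_b}{z-y_b}\cdot
\prod_{u\in Q_{\bn}}\zeta(z/u),
\end{equation}
where $u$ runs over the weights of $Q_{\bn}$. For every $\bn$ we have
\begin{equation}\label{eq:ends}
f_{\bn}(\infty)=1,\qquad f_{\bn}(0)=\kappa.
\end{equation}

\begin{lemma}\label{lem:step}
For all $\bn$ and $a$,
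\[
f_{\bn+\be_a}(z)=f_{\bn}(z)\,\zeta(z/y_a)\,\zeta(y_a/z),\qquad
c_{\bn+\be_a}=c_{\bn}\cdot\gamma\Res_{z=y_a}f_{\bn}(z)\frac{dz}{z}.
\]
\end{lemma}

\begin{proof}
Summing geometric progressions gives
$P\,\overline{Q_{\bn}}=\sum_b(1-\tau_b^{-1})(w_b^{-1}-y_b^{-1})$. So the
following two expressions agree:
\[
D(z)=\sum_b(1-\tau_b^{-1})\frac z{w_b}
      -P\bigl(z\,\overline{Q_{\bn}}+z^{-1}Q_{\bn}\bigr)
    =\sum_b(1-\tau_b^{-1})\frac z{y_b}-Pz^{-1}Q_{\bn}.
\]
The second one shows that $f_{\bn}(z)=\ee(-D(z))$. Replacing $Q_{\bn}$ by
$Q_{\bn}+y_a$ in the first one gives the formula for $f_{\bn+\be_a}$. The
same replacement in \eqref{eq:loc} gives
\[
T^{\vir}_{\bn+\be_a}-T^{\vir}_{\bn}=D(y_a)-P=(D(y_a)-1)-(P-1).
\]
In the second expression for $D(z)$, the only monomial that becomes $1$ at
$z=y_a$ is $z/y_a$, and it has coefficient $1$. Hence
\[
\frac{c_{\bn+\be_a}}{c_{\bn}}=\gamma\cdot\ee\bigl(1-D(y_a)\bigr)
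=\gamma\cdot\Bigl[\Bigl(1-\frac{y_a}z\Bigr)f_{\bn}(z)\Bigr]_{z=y_a}.\qedhere
\]
\end{proof}

\subsection{Shrinking the circle}
In each degree in $q$, Theorem~\ref{thm:main} asserts identities of rational
functions, and it suffices to check them on a dense subset of $(0,1)^{r+2}$.
From now on, $t_1,t_2,w_1,\dots,w_r$ are therefore \emph{multiplicatively
independent real numbers in $(0,1)$}. Distinct monomials then take distinct
values, so all the formulas above can be specialised.

For a rational function $f$ with no pole on the circle $|z|=R$, define a
formal power series in $q$, with constant term $1$, by
\[
\CI_R(f)=\sum_{m\ge0}\frac{(q\gamma)^m}{m!}
\oint_{|z_1|=\dots=|z_m|=R}\ \prod_{i\ne j}\zeta(z_i/z_j)
\prod_{i=1}^m f(z_i)\frac{dz_i}{2\pi\mathrm i\,z_i}.
\]
Set $A(q)=\CI_1(1)$. Its coefficients depend only on $t_1$ and $t_2$. If $f$
is regular at $\infty$ and at $0$, then rescaling all the variables to the
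unit circle shows that, coefficient by coefficient,
\begin{equation}\label{eq:limits}
\lim_{R\to\infty}\CI_R(f)=A\bigl(f(\infty)\,q\bigr),\qquad
\lim_{R\to0}\CI_R(f)=A\bigl(f(0)\,q\bigr).
\end{equation}

Call an annulus $R_-\le|z|\le R_+$ \emph{thin} if
$\max(t_1,t_2)\,R_+<R_-<R_+$.

\begin{lemma}\label{lem:cross}
If $f$ has no pole in a thin annulus, then $\CI_{R_+}(f)=\CI_{R_-}(f)$. If
its only pole there is a simple pole at an interior point $p$, then
\[
\CI_{R_+}(f)=\CI_{R_-}(f)
+q\gamma\rho\cdot\CI_{R_-}\bigl(f(z)\,\zeta(z/p)\,\zeta(p/z)\bigr),
\qquad \rho=\Res_{z=p}f(z)\frac{dz}z.
\]
\end{lemma}

\begin{proof}
By thinness, $\prod_{i\ne j}\zeta(z_i/z_j)$ is holomorphic as long as all the
$z_i$ lie in the annulus. The first claim is then Cauchy's theorem. For the
second, apply to each of the $m$ variables the identity
\[
\oint_{|z|=R_+}g(z)f(z)\frac{dz}{2\pi\mathrm i\,z}
=\oint_{|z|=R_-}g(z)f(z)\frac{dz}{2\pi\mathrm i\,z}+\rho\,g(p),
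\]
valid for $g$ holomorphic on the annulus. This produces $2^m$ terms. Those in
which two or more variables are set equal to $p$ vanish, because
$\zeta(1)=0$. The term with no such variable contributes to $\CI_{R_-}(f)$.
The $m$ terms with exactly one are equal by symmetry. They give the second
summand, since $m\,(q\gamma)^m/m!=q\gamma\,(q\gamma)^{m-1}/(m-1)!$.
\end{proof}

The jump in Lemma~\ref{lem:cross} is exactly the recursion of
Lemma~\ref{lem:step}, and this yields the main identity.

\begin{theorem}\label{thm:ratio}
For every $\rr$, we have $A(q)=\CZ_{\rr}(q)\,A(\kappa q)$.
\end{theorem}

\begin{proof}
The set $\Gamma=\{w_a\sigma_a^k: 1\le a\le r,\ k\ge0\}\subset(0,1)$
accumulates only at $0$. For $R>0$ outside $\Gamma$, let $\sN_R$ be the
finite set of those $\bn$ for which every weight of $Q_{\bn}$ exceeds $R$.
For $\bn\in\sN_R$, the poles $u/t_1$ and $u/t_2$ of the factors $\zeta(z/u)$
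in \eqref{eq:f} exceed $R$ as well. So in the disc $|z|\le R$ the poles of
$f_{\bn}$ are simple, and lie among the points $y_b\in\Gamma$. We claim that
\[
F(R)=\sum_{\bn\in\sN_R}q^{|\bn|}\,c_{\bn}\,\CI_R(f_{\bn})
\]
does not depend on $R$.

It is enough to compare radii $R_-<R_+$ which bound a thin annulus containing
at most one point of $\Gamma$. If it contains none, then neither the index
set nor the integrals change. Suppose that it contains $p=w_a\sigma_a^k$, and
let $\bn\in\sN_{R_+}$. If $n_a\ne k$, then $f_{\bn}$ has no pole in the
annulus and its integral does not change. If $n_a=k$, then $y_a=p$, and
Lemmas~\ref{lem:cross} and~\ref{lem:step} give
\[
c_{\bn}\,\CI_{R_+}(f_{\bn})=c_{\bn}\,\CI_{R_-}(f_{\bn})
+q\,c_{\bn+\be_a}\,\CI_{R_-}(f_{\bn+\be_a}).
\]
Since
$\sN_{R_-}=\sN_{R_+}\sqcup\{\bn+\be_a:\bn\in\sN_{R_+},\ n_a=k\}$,
we obtain $F(R_+)=F(R_-)$, as claimed.

Now use \eqref{eq:ends} and \eqref{eq:limits}. For $R>1$ we have
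$F(R)=\CI_R(f_{\mathbf 0})$, which tends to $A(q)$ as $R\to\infty$. On the
other hand, the coefficient of $q^N$ in $F(R)$ involves only the finitely
many $\bn$ with $|\bn|\le N$, and all of them belong to $\sN_R$ when $R$ is
small. Hence
\[
\lim_{R\to0}F(R)=\sum_{\bn}q^{|\bn|}c_{\bn}\,A(\kappa q)
=\CZ_{\rr}(q)\,A(\kappa q).\qedhere
\]
\end{proof}

\subsection{Factorisation and closed formula}
We now deduce the two parts of Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:fact}
The factorisation \eqref{eq:fact} holds for every $\rr$.
\end{corollary}

\begin{proof}
In rank one, Theorem~\ref{thm:ratio} reads $\CZ^{(i)}(q)=A(q)/A(t_iq)$. So
the right-hand side of \eqref{eq:fact} telescopes to
\[
\frac{A(t_2^{r_2}q)}{A(\kappa q)}\cdot\frac{A(q)}{A(t_2^{r_2}q)}
=\CZ_{\rr}(q).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:exp}
The closed formula \eqref{eq:exp} holds for every $\rr$.
\end{corollary}

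\begin{proof}
For $\rr=(1,0)$, formula \eqref{eq:loc} gives
$T^{\vir}_n=(1-t_1^{-1})(t_2^{-1}+\dots+t_2^{-n})$. Hence
$(1-t_2^n)\,c_n=(1-t_1t_2^n)\,c_{n-1}$ for $n\ge1$. As in the usual proof of
the $q$-binomial theorem, we rewrite this as
\[
(1-q)\,\CZ^{(1)}(q)=(1-t_1t_2q)\,\CZ^{(1)}(t_2q).
\]
Substitute $\CZ^{(1)}(q)=A(q)/A(t_1q)$ and take logarithms. Writing
$\log A(q)=\sum_{k\ge1}\ell_k\,q^k/k$, we find
\[
(1-t_1^k)(1-t_2^k)\,\ell_k=1-t_1^kt_2^k.
\]
For arbitrary $\rr$, Theorem~\ref{thm:ratio} now gives
\[
\log\CZ_{\rr}(q)=\sum_{k\ge1}(1-\kappa^k)\,\ell_k\,\frac{q^k}k
=\sum_{k\ge1}\frac{(1-t_1^kt_2^k)(1-\kappa^k)}{(1-t_1^k)(1-t_2^k)}\,
\frac{q^k}k.\qedhere
\]
\end{proof}

\begin{remark}
The last proof also shows that $A(q)=\Exp(q\gamma)$, which recovers the
constant term identity for $\mathfrak{gl}_n$ of \cite[Thm.~5.1]{BFPRW}. There
$A$ arises from pairs of commuting matrices, that is, from our quiver without
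its framing. Theorem~\ref{thm:ratio} thus writes a framed series as a
quotient of two shifts of an unframed one, a shape known for the Poincar\'e
polynomials of framed quiver moduli \cite{ER}.
\end{remark}

\end{document}
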